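# Finite-Memory Determinacy Characterises ω-Regular Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper is about games of infinite duration on countable graphs with finitely many colours. When the winning condition is ω-regular, such a game can be transformed into a parity game, so the winner has a finite-memory strategy. We prove the converse: a condition all of whose games can be won with finite memory is ω-regular. This was known only for memories that read nothing but colours.

In fact, no restriction on memory is needed. A condition is ω-regular if and only if, in every game and at every vertex, some player can win while choosing only finitely many of the outgoing edges. The proof constructs an alternating cycle decomposition, in the sense of Casares, Colcombet and Fijalkow, for a condition that is not given by any automaton. We apply the result to the comparison of memory models and to games with payoffs.

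## 1 Introduction

Büchi and Landweber [3] proved that games on finite graphs with an ω-regular condition can be won with finite memory. Gurevich and Harrington [14] extended this to infinite graphs, and their result underlies the game-theoretic proofs of Rabin's theorem. The usual argument today transforms the condition into a parity condition by means of a finite automaton, and then uses the memoryless determinacy of parity games [13, 20].

For Muller conditions this transformation is well understood. The Zielonka tree [20] determines how much memory is needed [12]. Casares, Colcombet and Fijalkow [5] showed that it also yields a minimal parity automaton. They extended it to transition systems as the *alternating cycle decomposition*, which gives an optimal transformation into parity systems.

All these results start from a finite automaton. We ask whether there is any other source of finite-memory strategies. If the games with condition $W$ can always be won with finite memory, must $W$ be recognised by a finite parity automaton?

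Two cases were known. Colcombet and Niwiński [11] proved that a prefix-independent condition with memoryless strategies for both players is a parity condition. Bouyer, Randour and Vandenhove [2] proved that $W$ is ω-regular if both players can play optimally with a *chromatic* finite memory, that is, a finite automaton that reads only the colours. In that setting the hypothesis itself supplies an automaton on which to build a parity condition.

A general memory reads the edges of the game, and it supplies no such automaton. The difference is real. General memory can be smaller than chromatic memory for Muller conditions [4], even exponentially smaller [6]. Kozachinskiy [15] gave a condition for which one player needs two states of general memory on finite graphs, while no finite chromatic memory suffices. To our knowledge, it was open whether chromaticity can be removed from the theorem of [2].

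We show that it can, and that a much weaker hypothesis is enough. Call a condition *compact* if, for every game and every vertex $v$, some player has a winning strategy that chooses only finitely many of the edges leaving $v$. The strategy may depend on the entire past in any way. We prove that the compact conditions are exactly the ω-regular ones. No definability or prefix-independence assumption is made on the condition.

The proof follows the shape of the alternating cycle decomposition. In [5], the children of an accepting loop are its maximal rejecting subloops. We have no transition system, so we replace subloops by *safe sets*. These are sets of finite words that a player can be forced to produce again and again without losing. Compactness implies that there are finitely many maximal safe sets, that each is a regular language, and that the resulting recursion stops.

### Contributions

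- **A converse to finite-memory determinacy.** A condition is ω-regular if and only if all its games on countable graphs are determined with finite memory (Theorem 4). The memory may read edges and may depend on the game.

- **A characterisation without memory.** Both properties are equivalent to compactness. Thus, for every non-regular Borel condition, there is a game whose winner changes as soon as one particular vertex is left with finitely many edges (Corollary 26).

- **An alternating cycle decomposition without an automaton.** We attach a finite forest of regular languages to every compact condition (Definition 20, Propositions 22 and 23). For Muller conditions and Muller transition systems, we recover the trees of [20] and [5].

The theorem of [2] also covers infinite alphabets and needs only one-player games. We do not extend these two aspects of it.

Several ingredients come from earlier work. Lemma 7 is the standard argument relating memory to chains and antichains of residuals [10, 2, 8]. Letting a player offer a pair of options, as in Proposition 13, is in the spirit of the lower bounds of [12]. The regrouping in Proposition 23 is taken from [11]. Safe sets are inspired by the safe languages of Abu Radi and Kupferman [1]. Their nesting is inspired by Wagner's chains [19] and by the layered automata of Casares, Löding and Walukiewicz [7]. These last three works deal with languages already known to be ω-regular.

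### Organisation of this paper

Section 2 fixes the definitions and states the main theorem. Section 3 introduces safe sets and proves the two finiteness results about them. Section 4 builds the decomposition and completes the proof. Section 5 gives applications and shows that two natural weakenings of the hypothesis are insufficient.

## 2 Notations and definitions

### 2.1 Basic notations

We fix a finite non-empty set $\Gamma$ of colours. The empty word is $\varepsilon$. For a set $L$ of finite or infinite words and $u\in\Gamma^*$, the set $u^{-1}L=\{w : uw\in L\}$ is a *residual* of $L$. We write $\mathrm{Pref}(L)$ for the set of finite prefixes of words of $L$. A set of finite words is regular if and only if it has finitely many residuals.

We use the following instance of Ramsey's theorem.

**Fact 1.** Every infinite sequence of pairwise distinct sets has a subsequence $X_0,X_1,\dots$ such that either $X_i\not\subseteq X_j$ for all $i<j$, or $X_i\subsetneq X_j$ for all $i<j$.

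### 2.2 Automata over infinite words

A *condition* is any set $W\subseteq\Gamma^\omega$. It is *ω-regular* if it is recognised by a finite deterministic parity automaton. The ω-regular sets include $L^\omega$ for every regular $L\subseteq\Gamma^+$. They are closed under Boolean operations, under projection, and under concatenation on the left with regular languages [17, 18].

### 2.3 Games and memory

An *arena* is a directed graph with countably many vertices and edges, and with an initial vertex. Parallel edges are allowed. Each vertex has an outgoing edge and belongs to one of two players, Eve and Adam. Each edge carries one colour. A *play* is an infinite path from the initial vertex, in which the owner of each vertex chooses the next edge.

The opponent of a player $P$ is written $\bar P$. Given a condition $W$, we put $W_{\mathrm{Eve}}=W$ and $W_{\mathrm{Adam}}=\Gamma^\omega\setminus W$. In the *$W$-game* on an arena, $P$ wins a play if its sequence of colours is in $W_P$.

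A *strategy* for $P$ assigns an outgoing edge to each finite path from the initial vertex to a vertex of $P$. It is *winning* if $P$ wins all plays consistent with it. At most one player has a winning strategy.

A *memory structure* is a set $M$ with an initial element and an update function $M\times E\to M$, where $E$ is the set of edges. It *implements* a strategy if each choice depends only on the current vertex and the current memory state. It is *chromatic* if the update depends on an edge only through its colour.

A strategy has *finite memory* if it is implemented by a finite memory structure. It has *locally finite memory* [8] if it is implemented by a memory structure in such a way that, in the plays consistent with it, each vertex occurs with finitely many memory states.

### 2.4 Compact conditions

**Definition 2.** A strategy for $P$ is *finite at* a vertex $v$ if $v$ belongs to $\bar P$, or if only finitely many edges leaving $v$ occur in the plays consistent with it. A condition $W$ is *compact* if, for every $W$-game and every vertex $v$, one of the players has a winning strategy that is finite at $v$.

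**Example 3.** Let $\Gamma=\{a,b\}$, and let $W_{\mathrm{en}}$ be the set of words in which no prefix has more $b$'s than $a$'s. Consider the following game. Eve produces $a^n$ for some $n\geq1$ and arrives at a vertex $v$ that does not depend on $n$. At $v$, Adam chooses $m$, and $b^ma^\omega$ is produced. Adam wins by taking $m=n+1$, but he has no winning strategy with $m$ bounded. So $W_{\mathrm{en}}$ is not compact.

**Theorem 4.** For every $W\subseteq\Gamma^\omega$, the following are equivalent.

1. $W$ is ω-regular.
2. There is a finite chromatic memory structure that implements, in every $W$-game, a winning strategy for one of the players.
3. In every $W$-game, one of the players has a winning strategy with finite memory.
4. In every $W$-game, one of the players has a winning strategy with locally finite memory.
5. $W$ is compact.

The implication $1\Rightarrow2$ is classical. The product of an arena with a deterministic parity automaton for $W$ is a parity game, so one of the players wins it with a memoryless strategy [13, 20]. The automaton then serves as the memory. The implications $2\Rightarrow3\Rightarrow4\Rightarrow5$ follow from the definitions.

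It remains to prove $5\Rightarrow1$. **Throughout Sections 3 and 4, $W$ is a fixed compact condition.**

## 3 The safe sets of a compact condition

In this section we extract regular languages from $W$. We first show that compactness extends to games whose edges carry words. We then define safe sets and prove that the maximal ones are finite in number and regular.

### 3.1 Games labelled by words

A finite word is *long* if it has at least four letters.

**Definition 5.** A *word game* is defined like a $W$-game, except that edges are labelled by finite, possibly empty, words. We require that in every play the first edge, and at least one among any four consecutive edges, have long labels. Player $P$ wins a play if the concatenation of its labels is in $W_P$.

**Lemma 6.** For every word game and every finite set $U$ of its vertices, one of the players has a winning strategy that is finite at all vertices of $U$.

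*Proof.* We simulate the word game by an ordinary game whose output is delayed by at most three letters. Its main vertices are the pairs $(v,b)$ with $b\in\Gamma^*$ and $|b|\leq3$, owned by the owner of $v$. It starts from $(v_0,\varepsilon)$, where $v_0$ is the initial vertex of the word game.

Let $v\to v'$ be an edge labelled $w$, and write
$$bw=cb'\qquad\text{with}\qquad |c|=\max(1,|bw|-3).$$
We add a path coloured $c$ from $(v,b)$ to $(v',b')$. Its inner vertices are new and have one outgoing edge each.

After a long edge we have $|b'|=3$, and every edge shortens the stored word by at most one letter. By Definition 5, the word $bw$ is therefore non-empty at all reachable pairs, and we keep only those. The plays of the two games correspond bijectively, and corresponding plays produce the same infinite word.

By compactness, some player $P$ wins the ordinary game. Since $\Gamma$ is finite, the vertices of $U$ have finitely many copies. We treat the copies owned by $P$ one after the other. For each of them, compactness gives a winning strategy that is finite at that copy, and this strategy must be one for $P$. We delete all but a finite non-empty set of edges leaving the copy, keeping those that the strategy uses. Player $P$ still wins the smaller game, and we go on to the next copy.

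A winning strategy in the last game gives the required strategy in the word game. ∎

### 3.2 Residuals and loop systems

**Lemma 7.** The condition $W$ has finitely many residuals.

*Proof.* Otherwise there are long words $x_0,x_1,\dots$ giving pairwise distinct residuals. We apply Fact 1, and pass to complements in its second case. This gives a subsequence and a player $P$ such that $x_i^{-1}W_P\not\subseteq x_j^{-1}W_P$ for all $i<j$. Choose infinite words $\alpha_{ij}$ with $x_i\alpha_{ij}\in W_P$ and $x_j\alpha_{ij}\notin W_P$.

Consider the following word game. Player $\bar P$ produces some $x_j$ and arrives at a vertex $v$ that does not depend on $j$. At $v$, player $P$ chooses $i$. Then $\bar P$ chooses $k>i$, and $\alpha_{ik}$ is produced along an infinite path, four letters at a time.

Player $P$ wins by choosing $i=j$. By Lemma 6, $P$ also has a winning strategy that always chooses $i<N$, for some $N$. But $\bar P$ defeats this strategy with $j=k=N$. ∎

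For a residual $R$ of $W$, let
$$\Lambda_R=\{\lambda\in\Gamma^+ : \lambda^{-1}R=R\}.$$
This language is regular by Lemma 7. We call $R$ *recurrent* if $\Lambda_R\neq\emptyset$.

Until the proof of Theorem 24, we fix a recurrent residual $R$ and a long word $s$ with $s^{-1}W=R$. We say that *$P$ wins the word $\alpha$* if $s\alpha\in W_P$. This does not depend on the choice of $s$. By the definition of $\Lambda_R$,
$$\alpha\text{ and }\lambda\alpha\text{ have the same winner, for all }\lambda\in\Lambda_R\cup\{\varepsilon\}.\tag{1}$$

**Definition 8.** A *loop system* is a non-empty regular language $\Lambda\subseteq\Lambda_R$ that is closed under concatenation and satisfies
$$x\in\Lambda,\quad xy\in\Lambda,\quad y\neq\varepsilon\quad\Longrightarrow\quad y\in\Lambda.\tag{2}$$
We write $\Lambda^1=\Lambda\cup\{\varepsilon\}$. A *completion* of $u\in\mathrm{Pref}(\Lambda)$ is a long word $z$ such that $uz\in\Lambda$.

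The language $\Lambda_R$ is itself a loop system. In any loop system, every $u\in\mathrm{Pref}(\Lambda)$ has a completion, because $\Lambda$ is closed under concatenation.

**Lemma 9.** Let $\mu_0,\mu_1,\dots$ be long words of $\Lambda_R$. If $P$ wins $\mu_0\mu_1\cdots$, then $P$ wins some word of $\{\mu_0,\dots,\mu_N\}^\omega$, for some $N$.

*Proof.* Take the word game in which an edge labelled $s$ leads to a vertex of $P$, and this vertex has a self-loop labelled $\mu_i$ for each $i$. Player $P$ wins this game. Apply Lemma 6 at that vertex. ∎

### 3.3 Request games

Fix a loop system $\Lambda$. The games below are all *round games*, by which we mean word games of the following shape. An initial edge labelled $s$ leads to a vertex called the *hub*. The rest of the play is a sequence of *rounds*. Each round goes from the hub back to the hub in at most four edges, produces a word of $\Lambda$, and ends with a long edge.

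When describing a round, we say that a player *announces* something if the corresponding edge has an empty label. Unless stated otherwise, a vertex records the moves made so far in the current round.

**Definition 10.** Let $D$ be a non-empty subset of $\mathrm{Pref}(\Lambda)$. In each round of the *request game for $P$ on $D$*, player $\bar P$ produces a word $u\in D$, called a request. Player $P$ then produces a completion of $u$. The set $D$ is *$P$-safe in $\Lambda$* if $P$ has a winning strategy in this game.

We omit $P$ and $\Lambda$ when they are clear. Safe sets are always non-empty.

**Lemma 11.** The following hold.

(a) If $D$ is $P$-safe, then so are $\mathrm{Pref}(D)$ and all non-empty subsets of $D$.

(b) If $u\in\Lambda$ and $P$ wins some word of $(u\Lambda^1)^\omega$, then $\{u\}$ is $P$-safe.

(c) If $D$ is $P$-safe, $x\in\Lambda^1$ and $x^{-1}D\neq\emptyset$, then $x^{-1}D$ is $P$-safe.

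(d) A non-empty set is $P$-safe if all its finite non-empty subsets are.

In particular, every $P$-safe set is contained in a maximal one, and maximal $P$-safe sets are closed under prefixes.

*Proof.* (a) The claim about subsets is clear. To answer a prefix $u$ of a word $uy\in D$, player $P$ takes the answer $z$ to $uy$ and plays $yz$.

(b) By grouping factors, write the word as $uz_1uz_2\cdots$, where each $z_n\in\Lambda$ is long. Player $P$ answers $z_n$ in round $n$.

(c) We have $x^{-1}D\subseteq\mathrm{Pref}(\Lambda)$ by (2). To answer $y\in x^{-1}D$, player $P$ takes the answer $z$ to $xy$ and plays $zx$. By (2) we have $yz\in\Lambda$, so $zx$ is a completion of $y$. If $\alpha$ is the word produced by the rounds, then $x\alpha$ is produced by the winning strategy for $D$. So $P$ wins $\alpha$, by (1).

(d) Suppose that $D$ is not safe. By Lemma 6, $\bar P$ has a winning strategy that is finite at the hub. Its requests form a finite non-empty subset of $D$ that is not safe.

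The last statement follows from (a), (d) and Zorn's lemma. ∎

The next lemma converts strategies into safe sets. The strategies given by compactness may use unbounded memory, so there is no finite graph of memory states to analyse. Instead, $P$ uses the completions to steer the play towards situations in which the strategy behaves as desired.

Let $\sigma$ be a winning strategy for $P$ in a round game. A *history* is a finite sequence of complete rounds consistent with $\sigma$. We write $h\leq h'$ if $h'$ extends $h$, and $[h,h']\in\Lambda^1$ for the word produced by the additional rounds. A history $h$ *serves* a set $D$ if every $u\in D$ is a prefix of $[h,h']$ for some history $h'\geq h$.

**Lemma 12 (Steering).** Let $\sigma$ be a winning strategy for $P$ in a round game. Let $\mathcal D$ be a finite family of non-empty subsets of $\mathrm{Pref}(\Lambda)$. There is a history $h_0$ such that every member of $\mathcal D$ that is served by some $h\geq h_0$ is $P$-safe.

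In particular, if every history serves some member of $\mathcal D$, then some member of $\mathcal D$ is $P$-safe.

*Proof.* For a history $h$, let $\mathcal D(h)$ be the family of members of $\mathcal D$ served by some $h'\geq h$. This family can only shrink when $h$ is extended. Choose $h_0$ with $\mathcal D(h_0)$ of least size, and let $D\in\mathcal D(h_0)$. Then every $h\geq h_0$ has an extension that serves $D$.

In the request game on $D$, player $P$ maintains a history $h\geq h_0$ that serves $D$. Let $h_1$ be its initial value. On a request $u$, player $P$ picks $h'\geq h$ such that $u$ is a prefix of $[h,h']$. Next, $P$ extends $h'$ by at least one round to a history $h''$ that serves $D$. The answer is the word $z$ with $uz=[h,h'']$, and $h''$ replaces $h$.

The word $z$ is a completion of $u$, since $[h,h'']\in\Lambda$ and $z$ contains the word of a whole round. The successive histories form a play consistent with $\sigma$. Its rounds produce the word of $h_1$, followed by the word produced by the rounds of the request game. By (1), $P$ wins the latter. ∎

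### 3.4 Finiteness and regularity of the maximal safe sets

**Proposition 13.** There are finitely many maximal $P$-safe sets in $\Lambda$.

*Proof.* Suppose that $D_0,D_1,\dots$ are pairwise distinct maximal $P$-safe sets. We use two round games.

A round of the first game goes as follows:

1. $\bar P$ announces a number $n$.
2. $P$ announces a number $j\geq n$.
3. $\bar P$ produces a word $u\in D_j$.
4. $P$ produces a completion of $u$.

A strategy of $\bar P$ that is finite at the hub only announces numbers below some $N$. Player $P$ defeats it by always announcing $N$ and following a winning strategy for $D_N$. Hence, by Lemma 6, $P$ has a winning strategy $\sigma$ in the first game.

A round of the second game goes as follows:

1. $P$ announces a pair $j<j'$.
2. $\bar P$ produces a word $u\in D_j\cup D_{j'}$.
3. $P$ produces a completion of $u$.

Player $P$ wins this game by simulating $\sigma$. At the current simulated history, let $j$ be the answer of $\sigma$ to $n=0$, and let $j'$ be its answer to $n=j+1$. Player $P$ announces $j<j'$ and receives a word $u$. If $u\in D_j$, the simulated round is the one with $n=0$. Otherwise it is the one with $n=j+1$. In both cases $P$ completes $u$ as $\sigma$ does, so the two plays produce the same word.

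By Lemma 6, $P$ wins the second game with a strategy that announces only finitely many different pairs. Every history of that strategy serves $D_j\cup D_{j'}$ for one of these pairs. By Lemma 12, one of these unions is $P$-safe. This is impossible, as $D_j$ and $D_{j'}$ are distinct and maximal. ∎

**Proposition 14.** Every maximal $P$-safe set $D$ in $\Lambda$ is regular.

*Proof.* Suppose not. Since $D$ is closed under prefixes, there are words $x_0,x_1,\dots\in D$ whose residuals $Y_i=x_i^{-1}D$ are pairwise distinct and non-empty. Since $\Lambda$ is regular, we may assume that $x_i^{-1}\Lambda$ does not depend on $i$. We may also assume that one of the two cases of Fact 1 holds for the sets $Y_i$.

Let $Y=\bigcup_iY_i$. For each $y\in Y$, all the words $x_iy$ belong to $\mathrm{Pref}(\Lambda)$ and have the same completions. So a vertex does not have to record $i$ in order to offer these completions.

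In each case we consider a round game in which $\bar P$ has two options at the hub. The first is to play an ordinary round of the request game on $D$. The second is to start a *test*, which we now describe.

*Case 1: $Y_i\not\subseteq Y_j$ for all $i<j$.* A test goes as follows:

1. $\bar P$ produces some $x_j$ and arrives at a vertex $v$ that does not depend on $j$.
2. At $v$, player $P$ announces a number $i$.
3. $\bar P$ produces a word $y\in Y_i$.
4. $P$ produces a completion of $x_jy$.

Player $P$ wins by announcing $i=j$ and treating $x_jy\in D$ as an ordinary request. By Lemma 6, $P$ has a winning strategy that always announces $i<N$ at $v$, for some $N$.

Consider a history of this strategy, and let $i<N$ be the number that it would announce if $\bar P$ now produced $x_N$ in a test. This history serves $D\cup x_NY_i$. By Lemma 12, the set $D\cup x_NY_i$ is safe for some $i<N$. Maximality gives $x_NY_i\subseteq D$, that is, $Y_i\subseteq Y_N$. This is a contradiction.

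*Case 2: $Y_i\subsetneq Y_j$ for all $i<j$.* A test goes as follows:

1. $\bar P$ announces a test, which leads to a vertex $v$.
2. At $v$, player $P$ produces some $x_i$ and arrives at a vertex $v'$ that does not depend on $i$.
3. At $v'$, player $\bar P$ produces a word $y\in Y$.
4. $P$ produces a completion of $x_iy$.

A strategy of $\bar P$ that is finite at $v'$ only produces words of $Y_N$ there, for some $N$. Player $P$ defeats it by always choosing $x_N$ and treating $x_Ny\in D$ as an ordinary request. By Lemma 6, applied with $U=\{v,v'\}$, player $P$ therefore has a winning strategy that is finite at $v$.

Every history of this strategy serves $D\cup x_iY$ for one of finitely many indices $i$. By Lemma 12, one of these sets is safe. Maximality gives $Y\subseteq Y_i$, which contradicts $Y_i\subsetneq Y_{i+1}$. ∎

## 4 The alternating cycle decomposition of a compact condition

We now arrange loop systems into trees. We first assign a player to each loop system, just as a loop of a Muller transition system is either accepting or rejecting. The maximal safe sets of the other player then provide its children.

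### 4.1 The player who dominates a loop system

**Definition 15.** A player $P$ *dominates* a loop system $\Lambda$ if the set $\Lambda$ is $P$-safe in $\Lambda$.

By (2), a completion of a word of $\Lambda$ is again in $\Lambda$. So the request game on $\Lambda$ is a Banach–Mazur game, in which the players take turns to produce words of $\Lambda$.

**Lemma 16.** Every loop system $\Lambda$ is dominated by exactly one player.

*Proof.* Suppose that both players dominate $\Lambda$. Take any $u_1\in\Lambda$ as the first request to Eve. From then on, use each answer of one player as the next request to the other. This produces a word $u_1z_1u_2z_2\cdots$ won by Eve, whose suffix $z_1u_2z_2\cdots$ is won by Adam. This contradicts (1).

Now suppose that $P$ does not dominate $\Lambda$. By Lemma 6, $\bar P$ has a winning strategy $\tau$ in the request game for $P$ on $\Lambda$. Let $u_1$ be its first request, and fix a long word $\lambda\in\Lambda$.

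We describe a strategy for $\bar P$ in the request game for $\bar P$ on $\Lambda$. On the $n$-th request $y_n$, player $\bar P$ gives $y_n\lambda$ to $\tau$ as a completion, receives the next request $u_{n+1}$ of $\tau$, and answers $\lambda u_{n+1}$. If $\alpha$ is the word produced by the rounds, then $u_1\alpha$ is produced by $\tau$. By (1), $\bar P$ wins $\alpha$. So $\bar P$ dominates $\Lambda$. ∎

**Lemma 17.** If $P$ dominates $\Lambda$, there is a long word $e\in\Lambda$ such that $P$ wins every word of $(e\Lambda^1)^\omega$.

*Proof.* Let $D_1,\dots,D_r$ be the maximal $\bar P$-safe sets, which are finite in number by Proposition 13.

For every $x\in\Lambda^1$ and every $i$, there is $y\in\Lambda$ with $xy\notin D_i$. Indeed, otherwise $\Lambda\subseteq x^{-1}D_i$. By Lemma 11(a) and (c), $\bar P$ would then dominate $\Lambda$, contrary to Lemma 16.

Start from any long word of $\Lambda$, and extend it in this way for $i=1,\dots,r$ in turn. Since the sets $D_i$ are closed under prefixes, we obtain a long word $e\in\Lambda$ that lies in none of them. So $\{e\}$ is not $\bar P$-safe, and Lemma 11(b) gives the result. ∎

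### 4.2 The alternating cycle decomposition

For a loop system $\Lambda$ and a set $E\subseteq\Gamma^*$, put
$$\Lambda[E]=\{\lambda\in\Lambda : \lambda^{-1}E=E\}.$$

**Definition 18.** The *$P$-subsystems* of $\Lambda$ are the sets $\Lambda[x^{-1}D]$, where $D$ is a maximal $P$-safe set in $\Lambda$ and $x\in D\cap\Lambda^1$.

By Propositions 13 and 14, $\Lambda$ has finitely many $P$-subsystems.

**Lemma 19.** Every $P$-subsystem of $\Lambda$ is a loop system dominated by $P$.

*Proof.* Let $D$ be a maximal $P$-safe set in $\Lambda$.

> **Claim.** Let $B\subseteq D$ be finite and non-empty. In the request game on $B$, player $P$ has a winning strategy for which every round produces a word of $\Lambda[D]$.

*Proof of the claim.* In the request game on $D$, there is one vertex for each request $u$, at which $P$ chooses the completion. By Lemma 6, $P$ has a winning strategy $\sigma$ that is finite at the vertices of all $u\in B$. So there are finitely many pairs $(u,z)$ such that $u\in B$ and $\sigma$ answers $u$ by $z$ at some history. Apply Lemma 12 to the family of the sets $D\cup uzD$ for these pairs, and let $h_0$ be the history that it gives.

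Suppose that $\sigma$ answers $u\in B$ by $z$ at a history $h\geq h_0$. Then $h$ serves $D\cup uzD$, so this set is safe. By maximality, $uzD\subseteq D$, that is, $D\subseteq(uz)^{-1}D$. The set $(uz)^{-1}D$ is safe by Lemma 11(c). By maximality again it equals $D$, so $uz\in\Lambda[D]$.

Thus $P$ can follow $\sigma$ as if $h_0$ had already been played. This strategy is winning by (1), and the claim is proved.

Now let $x\in D\cap\Lambda^1$, $E=x^{-1}D$ and $\Lambda'=\Lambda[E]$. The set $\Lambda'$ is regular, because $\Lambda$ and $E$ are. It is closed under concatenation and satisfies (2). Since $\varepsilon\in E$, we also have $\Lambda'\subseteq E$.

Let $B'\subseteq E$ be finite and non-empty, and take the strategy of the claim for $B=xB'$. Player $P$ answers a request $y\in B'$ by $zx$, where $z$ is the answer of that strategy to $xy$. As in Lemma 11(c), we have $yzx\in\Lambda$, and $P$ wins the word produced by the rounds. Moreover, since $xyz\in\Lambda[D]$,
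$$(yzx)^{-1}E=(xyzx)^{-1}D=x^{-1}D=E.$$
So every round produces a word of $\Lambda'$.

Taking $B'=\{\varepsilon\}$ shows that $\Lambda'$ is non-empty, and hence a loop system. Taking $B'\subseteq\Lambda'$ shows that every finite non-empty subset of $\Lambda'$ is $P$-safe *in $\Lambda'$*. By Lemma 11(d), applied to $\Lambda'$, player $P$ dominates $\Lambda'$. ∎

**Definition 20 (Alternating cycle decomposition of a condition).** The tree $t_R$ is labelled by loop systems, and is defined inductively.

- Its root is labelled $\Lambda_R$.
- A node whose label $\Lambda$ is dominated by $\bar P$ has one child for each $P$-subsystem of $\Lambda$, labelled by that subsystem.

The *alternating cycle decomposition* of $W$ is the family of the trees $t_R$, for all recurrent residuals $R$.

These trees are finitely branching. Along each branch the labels decrease for inclusion, and by Lemma 19 the dominating player alternates.

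**Example 21.** Take a Muller transition system with one initial vertex. Let $\Gamma$ be its set of edges and $W$ its set of accepting runs. Let $q$ be a reachable vertex that lies on a cycle and from which some accepting run starts. The accepting runs from $q$ form a residual $R$, and $\Lambda_R$ is the set of cycles at $q$.

As in [5], a *loop* is the set of edges of a cycle. For a loop $l$ through $q$, let $\Lambda_l$ be the set of cycles at $q$ that stay in $l$. Suppose that $l$ is accepting. Then Eve dominates $\Lambda_l$, since she can traverse all of $l$ in each completion.

A set $D$ is Adam-safe in $\Lambda_l$ exactly when the edges occurring in $D$ all lie in one rejecting subloop of $l$ through $q$. If they do, Adam traverses that subloop in each completion. Conversely, Eve can make all these edges occur infinitely often, and a play won by Adam then provides such a subloop.

So the children of $\Lambda_l$ are the systems $\Lambda_{l'}$, where $l'$ is a maximal rejecting subloop of $l$ through $q$. The case of a rejecting loop is symmetric. Hence $t_R$ is the subtree associated with $q$ in the decomposition of [5]. For a system with one vertex, it is the Zielonka tree.

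### 4.3 Correctness and finiteness of the decomposition

Let $\mathrm{Win}_P(\Lambda)$ be the set of words of $\Lambda^\omega$ won by $P$.

**Proposition 22 (Correctness).** For every loop system $\Lambda$ and every player $P$,
$$\mathrm{Win}_P(\Lambda)=\bigcup_{\Lambda'}\Lambda^1\cdot\mathrm{Win}_P(\Lambda'),$$
where $\Lambda'$ ranges over the $P$-subsystems of $\Lambda$.

*Proof.* The inclusion from right to left follows from (1). For the other one, let $\alpha=\lambda_0\lambda_1\cdots$ be won by $P$, with all $\lambda_n\in\Lambda$. Write $\alpha_n=\lambda_n\lambda_{n+1}\cdots$.

We claim that, for some $n$, all finite prefixes of $\alpha_n$ lie in one maximal $P$-safe set. Suppose not. The maximal safe sets are finite in number and closed under prefixes. So each $\alpha_n$ has a long prefix $\lambda_n\cdots\lambda_m$ that lies in none of them. We can therefore write $\alpha=\mu_0\mu_1\cdots$, where each $\mu_i\in\Lambda$ is long and no set $\{\mu_i\}$ is $P$-safe.

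By Lemma 9, $P$ wins an infinite product of finitely many of these words. Some factor $\mu_i$ occurs infinitely often in that product. By (1), $P$ wins a word of $(\mu_i\Lambda^1)^\omega$. So $\{\mu_i\}$ is $P$-safe by Lemma 11(b). This contradiction proves the claim.

Let $n$ and the maximal safe set $D$ be given by the claim. By Proposition 14, the residuals $(\lambda_n\cdots\lambda_m)^{-1}D$ take the same value $E$ for infinitely many $m$. Let $m_0<m_1<\cdots$ be these indices. Then $E=x^{-1}D$ for $x=\lambda_n\cdots\lambda_{m_0}\in D\cap\Lambda$, so $\Lambda[E]$ is a $P$-subsystem.

Each block $\lambda_{m_k+1}\cdots\lambda_{m_{k+1}}$ belongs to $\Lambda[E]$. Hence $\alpha_{m_0+1}\in\Lambda[E]^\omega$, and $P$ wins this word by (1). ∎

**Proposition 23 (Finiteness).** The tree $t_R$ is finite.

*Proof.* By König's lemma, it suffices to exclude an infinite branch. Suppose that $\Lambda_0\supseteq\Lambda_1\supseteq\cdots$ are the labels along one. For each $n$, let $e_n\in\Lambda_n$ be the word given by Lemma 17. Let $P$ be the winner of $e_0e_1e_2\cdots$.

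The dominating player alternates along the branch. By (1), we may remove $\Lambda_0$ and $e_0$ if necessary, and so assume that $\bar P$ dominates $\Lambda_{2n}$ for all $n$. Put $\mu_n=e_{2n}e_{2n+1}$.

Player $P$ wins $\mu_0\mu_1\cdots$. By Lemma 9, $P$ wins an infinite product $\beta$ of finitely many of the words $\mu_n$. Let $n$ be the least index used infinitely often in this product. After finitely many factors, all remaining factors belong to $\Lambda_{2n}$, and infinitely many of them are $\mu_n=e_{2n}e_{2n+1}$. So
$$\beta\in\Lambda_R^1\cdot(e_{2n}\Lambda_{2n}^1)^\omega.$$
By the choice of $e_{2n}$ and by (1), the word $\beta$ is won by $\bar P$. This is a contradiction. ∎

**Theorem 24.** Every compact condition is ω-regular.

*Proof.* Fix a recurrent residual $R$. By induction from the leaves of the finite tree $t_R$, we show that $\mathrm{Win}_{\mathrm{Eve}}(\Lambda)$ and $\mathrm{Win}_{\mathrm{Adam}}(\Lambda)$ are ω-regular for every label $\Lambda$.

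Let $\bar P$ dominate $\Lambda$. Proposition 22 expresses $\mathrm{Win}_P(\Lambda)$ as a finite union, indexed by the children, of sets that are ω-regular by the induction hypothesis. At a leaf this union is empty. The set $\mathrm{Win}_{\bar P}(\Lambda)=\Lambda^\omega\setminus\mathrm{Win}_P(\Lambda)$ is then ω-regular too.

In particular, $R\cap\Lambda_R^\omega$ is ω-regular for every recurrent residual $R$. By Lemma 7, the sets $S_R=\{u : u^{-1}W=R\}$ are regular, and every infinite word has infinitely many prefixes in one of them. Therefore
$$W=\bigcup_{R\text{ recurrent}}S_R\cdot\bigl(R\cap\Lambda_R^\omega\bigr).$$
This is a finite union of ω-regular sets. ∎

This completes the proof of Theorem 4.

## 5 Applications

### 5.1 Finite-memory determined conditions

Call $W$ *finite-memory determined* if it satisfies item 3 of Theorem 4. This definition puts no restriction on how the memory depends on the game, nor on the complexity of $W$ as a set. Nevertheless, Theorem 4 and the standard properties of ω-regular sets [18] give the following.

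**Corollary 25.** Over a finite set of colours, there are only countably many finite-memory determined conditions. Each is a Boolean combination of $F_\sigma$ sets, and has a single finite chromatic memory that suffices for both players in all games. These conditions are closed under Boolean operations and projections.

For Borel conditions, determinacy is automatic. The theorem then says that non-regularity is always witnessed at a single vertex, as in Example 3.

**Corollary 26.** Let $W$ be Borel and not ω-regular. There are a $W$-game, a player $P$ and a vertex $v$ of $P$ with the following properties:

- $P$ wins the game.
- $\bar P$ wins every game obtained from it by keeping only a finite non-empty set of edges leaving $v$.

*Proof.* By Theorem 4, there are a game and a vertex $v$ such that no winning strategy is finite at $v$. By Martin's theorem that Borel games are determined [16], some player $P$ wins this game. Then $P$ must own $v$, and $P$ cannot win any of the restricted games. By Martin's theorem again, $\bar P$ wins each of them. ∎

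### 5.2 Games with payoffs

Let $f:\Gamma^\omega\to\mathbb R$ be a payoff function, which Eve maximises and Adam minimises. A pair of strategies in an arena is *optimal* if, for some $c\in\mathbb R$, Eve's strategy guarantees $f\geq c$ and Adam's strategy guarantees $f\leq c$.

**Corollary 27.** The following are equivalent.

1. Every arena has an optimal pair of finite-memory strategies for $f$.
2. The function $f$ takes finitely many values, and every set $f^{-1}(c)$ is ω-regular.

*Proof.* Assume 1. If $f$ took infinitely many values, there would be a strictly monotone sequence $f(\alpha_0),f(\alpha_1),\dots$. Consider the arena in which one player chooses which $\alpha_n$ is produced. Let this player be Eve if the sequence increases, and Adam otherwise. This arena has no optimal pair. So $f$ takes finitely many values.

For each threshold $d$, one of the two strategies of an optimal pair is winning in the game with condition $\{f\geq d\}$. By Theorem 4, this condition is ω-regular. Each $f^{-1}(c)$ is a Boolean combination of such conditions.

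Assume 2, and fix an arena. Let $c$ be the largest value of $f$ for which Eve wins the game with condition $\{f\geq c\}$. Then Adam wins the game with condition $\{f>c\}$. Both conditions are ω-regular, so both players can do this with finite memory. ∎

### 5.3 On the hypotheses of the characterisation

Theorem 4 concerns both players and allows infinite branching. Neither feature can be dropped. The condition of Example 3 is a familiar energy condition, and it shows both facts (see [9] for energy games).

**Proposition 28.** The condition $W_{\mathrm{en}}$ is not ω-regular, yet it has the following properties.

1. Whenever Eve wins a $W_{\mathrm{en}}$-game, she wins it with a memoryless strategy.
2. On a finitely branching arena, one of the players has a winning strategy with finite memory.

*Proof.* The residuals $(a^n)^{-1}W_{\mathrm{en}}$ are pairwise distinct, so $W_{\mathrm{en}}$ is not ω-regular.

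Give weight $1$ to $a$ and weight $-1$ to $b$. Let $c(v)\in\mathbb N\cup\{\infty\}$ be the least initial credit with which Eve can keep the sum non-negative from $v$. Suppose that $c(v)$ is finite. If Eve owns $v$, some edge $v\to v'$, of weight $w$, satisfies $c(v)+w\geq c(v')$. If Adam owns $v$, all edges leaving $v$ do. Fixing one such edge at each vertex of Eve keeps the current sum at least $c(v)$ whenever the play is at $v$. This proves 1.

The set $W_{\mathrm{en}}$ is closed, so if Eve does not win, then Adam has a winning strategy. On a finitely branching arena, König's lemma shows that only finitely many finite plays are consistent with this strategy and have not yet reached a negative sum. Adam can use these as memory states, together with one further state for the rest of the play. With 1, this proves 2. ∎

## 6 Conclusions

We have shown that, over countable arenas with finitely many colours, finite-memory determinacy holds exactly for the conditions that a finite automaton can transform into a parity condition. It is even enough that the winner never needs infinitely many moves at a vertex. The proof shows that the alternating cycle decomposition can be defined from the winning condition alone, and that compactness forces it to be finite.

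The argument gives no bound on the size of the automaton. We also leave two questions open. The condition in Proposition 28 is not prefix-independent, and we do not know whether finite-memory determinacy on finitely branching arenas implies ω-regularity for prefix-independent conditions. Corollary 27 concerns optimal strategies, and we do not know which payoff functions admit finite-memory strategies that are optimal up to an arbitrarily small error.

## References

[1] B. Abu Radi and O. Kupferman. Minimization and canonization of GFG transition-based automata. *Logical Methods in Computer Science* 18(3), 2022.

[2] P. Bouyer, M. Randour and P. Vandenhove. Characterizing omega-regularity through finite-memory determinacy of games on infinite graphs. *TheoretiCS* 2, 2023.

[3] J. R. Büchi and L. H. Landweber. Solving sequential conditions by finite-state strategies. *Transactions of the AMS* 138, 1969.

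[4] A. Casares. On the minimisation of transition-based Rabin automata and the chromatic memory requirements of Muller conditions. *CSL*, 2022.

[5] A. Casares, T. Colcombet and N. Fijalkow. Optimal transformations of Muller conditions. arXiv:2011.13041, 2020.

[6] A. Casares, T. Colcombet and K. Lehtinen. On the size of good-for-games Rabin automata and its link with the memory in Muller games. *ICALP*, 2022.

[7] A. Casares, C. Löding and I. Walukiewicz. Layered automata: A canonical model for automata over infinite words. arXiv:2601.15940, 2026.

[8] A. Casares and P. Ohlmann. Characterising memory in infinite games. *ICALP*, 2023.

[9] P. Bouyer, U. Fahrenberg, K. G. Larsen, N. Markey and J. Srba. Infinite runs in weighted timed automata with energy constraints. *FORMATS*, 2008.

[10] T. Colcombet, N. Fijalkow and F. Horn. Playing safe. *FSTTCS*, 2014.

[11] T. Colcombet and D. Niwiński. On the positional determinacy of edge-labeled games. *Theoretical Computer Science* 352, 2006.

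[12] S. Dziembowski, M. Jurdziński and I. Walukiewicz. How much memory is needed to win infinite games? *LICS*, 1997.

[13] E. A. Emerson and C. S. Jutla. Tree automata, mu-calculus and determinacy. *FOCS*, 1991.

[14] Y. Gurevich and L. Harrington. Trees, automata, and games. *STOC*, 1982.

[15] A. Kozachinskiy. Infinite separation between general and chromatic memory. *LATIN*, 2024.

[16] D. A. Martin. Borel determinacy. *Annals of Mathematics* 102, 1975.

[17] R. McNaughton. Testing and generating infinite sequences by a finite automaton. *Information and Control* 9, 1966.

[18] W. Thomas. Languages, automata, and logic. In *Handbook of Formal Languages*, vol. 3, Springer, 1997.

[19] K. Wagner. On ω-regular sets. *Information and Control* 43, 1979.

[20] W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theoretical Computer Science* 200, 1998.
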